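# The Steinhaus property below full dimension: a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser and Yu proved that a set in $\mathbb R^d$ contains arbitrarily accurate homothetic copies of all finite patterns if and only if its Assouad dimension is $d$. We determine what survives below full dimension. For fixed $\theta<1$, every set of Assouad dimension at least $d-\theta/n$ contains arbitrarily accurate copies of all but a proportion $O(n^{-c})$ of the $n$-point patterns. For $\theta>1$ and large $n$, such a set may contain almost none of them. The same threshold holds for exact copies in terms of Hausdorff dimension. We also show that a Borel set of full Hausdorff dimension contains exact copies of all patterns outside a set of codimension at least one, which is optimal.

## 1. Introduction

An *$n$-point pattern* is a tuple $p=(p_1,\dots,p_n)\in(\mathbb R^d)^n$. Let $F\subset\mathbb R^d$ be non-empty.

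- $F$ *contains* $p$ if there are $t\in\mathbb R^d$ and $\delta>0$ with $t+\delta p_i\in F$ for all $i$.
- $F$ *asymptotically contains* $p$ if for every $\varepsilon>0$ there are $t$ and $\delta>0$ with $\operatorname{dist}(t+\delta p_i,F)\le\varepsilon\delta$ for all $i$.

Let $M_n(F)$ be the set of $n$-point patterns that $F$ does not contain. Let $M_n^*(F)\subset M_n(F)$ be the set of those that it does not asymptotically contain. The set $M_n^*(F)$ is open. Neither set depends on the norm, so working in $\mathbb R^d$ covers all finite-dimensional real Banach spaces.

Write $Q=[0,1)^d$, and $|\cdot|$ for Lebesgue (outer) measure. Then $|M_n(F)\cap Q^n|$ is the probability that $F$ misses a pattern of $n$ independent uniform points of $Q$.

### Previous results

The main theorem of Fraser and Yu [FY, Theorem 2.4] says that $\dim_{\rm A}F=d$ if and only if $M_n^*(F)=\emptyset$ for all $n$. They call the latter condition the asymptotic Steinhaus property. They also give equivalent conditions in terms of arithmetic patches, weak tangents and conformal dimension.

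Later quantitative versions fix the error $\varepsilon$. Fraser, Saito and Yu [FSaY] showed that a set with no $\varepsilon$-accurate copy of $\{0,\dots,k-1\}^d$ satisfies
$$d-\dim_{\rm A}F\ \ge\ \frac{a}{\log\big(k\lceil\sqrt d/(2\varepsilon)\rceil\big)},\qquad a=\log\frac{k^d}{k^d-1}.\tag{1.1}$$
For $d=1$, Fraser, Shmerkin and Yavicoli [FShY] replaced the denominator by $\log(\lceil1/\varepsilon\rceil+1)+a$. They, and independently Saito [Sa], also proved two-sided bounds in terms of Szemerédi numbers. These show that for $k\ge3$ the critical dimension tends to $d$ as $\varepsilon\to0$. So this approach gives no arbitrarily accurate copies once $\dim_{\rm A}F<d$.

For exact copies, Keleti [Ke] constructed compact subsets of $\mathbb R$ of Hausdorff dimension $1$ that miss any prescribed countable family of triples. Prescribed patterns can be found under further hypotheses, such as randomness [SS] or thickness [Ya]. For general sets, the closest positive result I know is due to Chatzikonstantinou, Iosevich, Mkrtchyan and Pakianathan [CIMP]. It says that if $d\ge2$ and $F$ is compact with $\dim_{\rm H}F>d-1/n$, then $F$ determines a positive measure set of congruence classes of $n$-point configurations. That result allows rotations, and it does not say that most configurations occur.

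### New results

**Theorem 1.** *Let $n\ge2$, and consider either of the following settings.*

- *(A) $F\subset\mathbb R^d$ is non-empty, $\kappa=d-\dim_{\rm A}F$, and $M=M_n^*(F)$.*
- *(H) $F\subset\mathbb R^d$ is non-empty and Borel, $\kappa=d-\dim_{\rm H}F$, and $M=M_n(F)$.*

*(i) If $n\kappa<1$, then $|M\cap Q^n|<1$.*

*(ii) For each $\theta_0\in(0,1)$ there are $c,C>0$, depending only on $d$ and $\theta_0$, such that whenever $n\kappa\le\theta_0$,*
$$|M\cap Q^n|\le C\,n^{-c}\exp\Big(-\frac{c}{n\kappa}\Big).$$
*The right side is read as $0$ when $\kappa=0$.*

*(iii) If $1/(n-1)<\kappa<1$, there is a compact set $F$ with $\dim_{\rm H}F=\dim_{\rm A}F=d-\kappa$ such that almost every pattern lies in $M_n^*(F)$.*

Take $\kappa=0$ in setting (A). Then the open set $M_n^*(F)$ is null, hence empty. This is the substantial direction of the Fraser–Yu theorem. Theorem 1 extends it to positive codimension without giving up arbitrary accuracy, and locates the threshold with its exact constant:

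**Corollary.** *In either setting, let $\pi_n(\kappa)$ be the infimum of $1-|M\cap Q^n|$ over all sets of dimension at least $d-\kappa$. Then*
$$\lim_{n\to\infty}\pi_n(\theta/n)=\begin{cases}1,&0\le\theta<1,\\0,&\theta>1.\end{cases}$$

For an individual $n$, Theorem 1 leaves open only the window $1/n\le\kappa\le1/(n-1)$.

In setting (H), the case $\kappa=0$ says that a Borel set of full Hausdorff dimension contains almost every finite pattern exactly. More is true.

**Theorem 2.** *If $F\subset\mathbb R^d$ is Borel and $\dim_{\rm H}F=d$, then $\dim_{\rm H}M_n(F)\le nd-1$ for every $n\ge2$. This bound is optimal for all $d\ge1$ and $n\ge3$.*

For example, if $F\subset\mathbb R$ is Borel of dimension $1$, then the reals that are not of the form $(z-x)/(y-x)$ with $x,y,z\in F$ form a set of Hausdorff dimension $0$. So the countable family of ratios in Keleti's theorem cannot be replaced by any family of positive dimension.

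The exceptional set in Theorem 1 is unavoidable. Indeed, no dimension below $d$ forces any particular pattern with three distinct points.

**Theorem 3.** *(i) If $p$ has at least three distinct points and $s<d$, there is a compact $F\subset\mathbb R^d$ with $\dim_{\rm H}F>s$ that does not asymptotically contain $p$.*

*(ii) For every $\alpha\in(0,1)$ there is a compact subset of $\mathbb R$ of Fourier dimension $1$ that does not contain $(0,\alpha,1)$.*

For rational ratios this is known [FShY, LP, Sh]. Part (ii) for irrational $\alpha$ answers a question of Liang and Pramanik [LP, §1.1].

Finally, we improve the explicit bounds for a fixed error.

**Theorem 4.** *Fix any norm on $\mathbb R^d$ and $\varepsilon>0$. Let $P$ be a set of $n\ge2$ points such that the graph joining points at distance at most $\ell$ is connected. If*
$$d-\dim_{\rm A}F<\frac{\log\frac n{n-1}}{\log(1+\ell/\varepsilon)},$$
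*then there are $t$ and $\delta>0$ with $\operatorname{dist}(t+\delta p,F)<\varepsilon\delta$ for all $p\in P$.*

For patches this replaces the denominator of (1.1) by $\log(1+1/\varepsilon)$. That removes the $\log k$ in every dimension, and for $d=1$ it is strictly better than the explicit bound of [FShY]. For fixed $k$ and $\varepsilon\to0$, the bounds based on Szemerédi numbers remain stronger.

### Method

We magnify $F$ to obtain a measure with Frostman constant exactly $1$. Such magnifications go back to Furstenberg [Fu], and were used for pattern problems by Kuca, Orponen and Sahlsten [KOS]. We then count copies of a pattern scale by scale. Averaging over dilations gains half a derivative, as in the projection theorems of Falconer [Fa] and Peres and Schlag [PS].

The main difficulty is uniformity in $n$. No constant factor may be lost per point of the pattern, and the variance of the count must tend to $0$ for every $\theta<1$. Lemma 6 and the recursion in Section 4 achieve this.

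## 2. Normalised measures

Dyadic cubes are half-open, and those of generation $j$ have side $2^{-j}$. Let $0<\kappa<1$. Call a Borel probability measure $\mu$ on $Q$ *$\kappa$-flat* if
$$\mu(I)\le2^{-j(d-\kappa)}\quad\text{for every dyadic cube $I$ of generation }j\ge0.\tag{2.1}$$
The open $2^{-j}$-neighbourhood of an axis-parallel hyperplane then has mass at most $3\cdot2^{-j(1-\kappa)}$. In particular, such hyperplanes are $\mu$-null.

**Lemma 5.** *(a) If $F$ is Borel and $\dim_{\rm H}F>d-\kappa$, there is a $\kappa$-flat $\mu$ with $M_n(F)\subset M_n(\operatorname{supp}\mu)$ for all $n$.*

*(b) If $\dim_{\rm A}F>d-\kappa$, there is a $\kappa$-flat $\mu$ with $M_n^*(F)\subset M_n(\operatorname{supp}\mu)$ for all $n$.*

*Proof.* Put $s=d-\kappa$, and choose $s'$ strictly between $s$ and the relevant dimension of $F$.

(a) Frostman's lemma gives a probability measure $\nu$, with compact support in $F$, such that $\nu(I)\le C\operatorname{side}(I)^{s'}$ for all cubes $I$. The ratio $\nu(I)/\operatorname{side}(I)^s$ tends to $0$ uniformly as the side tends to $0$ or $\infty$. So it attains its maximum over dyadic cubes at some $I_0$. Restrict $\nu$ to $I_0$, normalise, and map $I_0$ homothetically onto $Q$. Maximality gives (2.1), and the support lies in a homothetic image of $F$.

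(b) Since $\dim_{\rm A}F>s'$, for arbitrarily large $N$ there is a dyadic cube $I$ such that at least $2^{s'N}$ of its descendants at depth $N$ meet $F$. Pick one point of $F$ in each, and let $\nu$ be the uniform probability measure on these points.

Among descendants $I'$ of $I$ at depths $0\le i\le N$, choose one maximising $2^{si}\nu(I')$. For this cube,
$$1\le2^{si}\nu(I')\le2^{sN}\,2^{d(N-i)-s'N},$$
so $N-i\ge(s'-s)N/d$. Let $T_N$ be the homothety from $I'$ onto $Q$, and let $\mu_N$ be the normalised image of $\nu|_{I'}$. Then $\mu_N$ is supported in $T_NF$, and it satisfies (2.1) for $j\le N-i$.

Let $\mu$ be a subsequential weak limit of the $\mu_N$. The bound for open neighbourhoods of hyperplanes passes to the limit, so boundaries of dyadic cubes are $\mu$-null. Hence $\mu$ is $\kappa$-flat. Along the subsequence, $\operatorname{dist}(x,T_NF)\to0$ for each $x\in\operatorname{supp}\mu$. So every pattern contained in $\operatorname{supp}\mu$ is asymptotically contained in $F$. ∎

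## 3. Counting copies

In Sections 3 and 4, fix $n\ge2$ and a $\kappa$-flat measure $\mu$ with support $K$, where
$$0<\theta:=n\kappa\le1-\gamma\quad\text{for some }\gamma\in(0,1).$$
In particular $\kappa<1/2$. Constants $C$ depend only on $d$, and constants $C_\gamma$ only on $d$ and $\gamma$.

Let $f_j$ be the function equal to $\mu(I)/|I|$ on each dyadic cube $I$ of generation $j$. Thus $f_0=1_Q$, $\int f_j=1$ and $0\le f_j\le2^{\kappa j}$. Put
$$u_j=f_j-1_Q,\qquad \Delta_j=f_j-f_{j-1}\quad(j\ge1).$$
The function $\Delta_j$ has mean zero on every dyadic cube of generation $j-1$. By orthogonality,
$$\|\Delta_j\|_2^2\le\|u_j\|_2^2=\|f_j\|_2^2-1\le2^{\kappa j}-1\le\kappa j2^{\kappa j}.\tag{3.1}$$
Since $\int u_j=0$ and $(f_j-1)_+\le(1-2^{-\kappa j})f_j$, we also have
$$\|u_j\|_1\le2\kappa j,\qquad\|\Delta_j\|_1\le4\kappa j.\tag{3.2}$$

Let $g$ be the random homothety $gy=t+\delta y$, where $(t,\delta)$ is uniform in $\Gamma=[0,\frac12]^d\times[\frac14,\frac12]$. Then $gQ\subset Q$, and for each fixed $y$ and $v\in L^1$,
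$$\mathbb E|v(gy)|\le2^d\|v\|_1.\tag{3.3}$$
Let $a_j(g)=\int_Qf_j(gy)\,dy$, the average of $f_j$ over $gQ$.

**Lemma 6.** *For all $g$ and $j\ge0$, we have $a_j(g)\le1+C\kappa$. For $j\ge1$,*
$$\mathbb E|a_j-a_{j-1}|\le C\kappa j2^{-j},\qquad\mathbb E|a_j-a_{j-1}|^2\le C\kappa^2j^22^{-j}.$$

*Proof.* Decompose the interior of $gQ$ into maximal dyadic cubes. Those of generation $i$ lie within $C2^{-i}$ of the boundary of $gQ$, so their total volume is at most $C2^{-i}$. The average of $f_j$ on each of them is at most $2^{\kappa i}$. Since $|gQ|\ge4^{-d}$,
$$a_j(g)-1\le C\sum_{i\ge1}2^{-i}(2^{\kappa i}-1)\le C\kappa\sum_{i\ge1}i2^{-i/2}\le C\kappa.$$

Next, $a_j(g)-a_{j-1}(g)=|gQ|^{-1}\int_{gQ}\Delta_j$. By the mean zero property, its absolute value is at most $4^d$ times the integral of $|\Delta_j|$ over the $C2^{-j}$-neighbourhood of $\partial(gQ)$. A given point lies in this neighbourhood with probability at most $C2^{-j}$. Together with (3.2), this gives the first moment bound. The second follows because $|a_j-a_{j-1}|\le4^d\|\Delta_j\|_1\le C\kappa j$ pointwise. ∎

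Put $b_j=(1+C\kappa)2^{\kappa j}$, with the constant of Lemma 6. Since $n\kappa<1$,
$$b_j^{\,l}\le C2^{\kappa jl}\qquad(0\le l\le n).\tag{3.4}$$

**Lemma 7.** *For $j\ge1$, $w\in L^2(Q)$ and $W\in L^2(\Gamma)$,*
$$\mathbb E\Big|\int_Q\Delta_j(gy)w(y)\,dy\Big|^2\le C2^{-j}\|\Delta_j\|_2^2\,\|w\|_2^2,\tag{3.5}$$
$$\int_Q\big|\mathbb E\,\Delta_j(gy)W(g)\big|^2dy\le C2^{-j}\|\Delta_j\|_2^2\;\mathbb E|W|^2.\tag{3.6}$$

*Proof.* The two inequalities are dual, so it suffices to prove (3.5). Write $v=\Delta_j$, and extend $w$ by zero. By Plancherel's theorem in $t$, the left side of (3.5) is at most
$$C\int|\hat v(\xi)|^2\int_{1/4}^{1/2}|\hat w(-\delta\xi)|^2\,d\delta\,d\xi.$$

For a unit vector $e$, the function $r\mapsto\hat w(re)$ is the Fourier transform of $s\mapsto\int_{\{y\cdot e=s\}}w$. By Cauchy–Schwarz, the latter function has $L^2(\mathbb R)$ norm at most $C\|w\|_2$. Also $|\hat w|\le\|w\|_2$. So the inner integral is at most $C\|w\|_2^2/(1+|\xi|)$.

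Define $\varphi$ by $\hat\varphi=\hat v/(1+|\xi|)$, so that $\|\nabla\varphi\|_2\le C\|v\|_2$. Let $\varphi_I$ be its mean on $I$. Summing over cubes of generation $j-1$ and using the Poincaré inequality,
$$\int\frac{|\hat v|^2}{1+|\xi|}=\int v\varphi=\sum_I\int_Iv\,(\varphi-\varphi_I)\le C2^{-j}\|v\|_2\|\nabla\varphi\|_2\le C2^{-j}\|v\|_2^2.\qquad∎$$

For $p\in Q^n$, define the count of copies at scale $2^{-j}$ by
$$\Lambda_j(p)=\mathbb E\prod_{i=1}^nf_j(gp_i).$$

**Lemma 8.** *(a) If $p\in M_n(K)\cap Q^n$, then $\Lambda_j(p)=0$ for all large $j$.*

*(b) If $m_0=\lfloor2^{-d-2}/\theta\rfloor$, then $\Lambda_{m_0}\ge\frac12$ everywhere on $Q^n$.*

*(c) For $j\ge1$, we have $\|\Lambda_j-\Lambda_{j-1}\|_{L^2(Q^n)}\le Cn\,2^{-(1-\theta)j/2}$.*

*Proof.* (a) If $\Lambda_j(p)>0$, then some $g\in\Gamma$ sends every $p_i$ to within $\sqrt d\,2^{-j}$ of $K$. If this happens for infinitely many $j$, compactness of $\Gamma$ and $K$ shows that $K$ contains $p$.

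(b) For $x_i\ge0$ we have $\prod x_i\ge\prod\min(x_i,1)\ge1-\sum|x_i-1|$. By (3.2) and (3.3), this gives $\Lambda_{m_0}\ge1-2^{d+1}n\kappa m_0\ge\frac12$.

(c) Telescoping the product gives $\Lambda_j-\Lambda_{j-1}=\sum_{i=1}^nT_i$, where
$$T_i(p)=\mathbb E\,\Delta_j(gp_i)W_i(g),\qquad W_i(g)=\prod_{l<i}f_j(gp_l)\prod_{l>i}f_{j-1}(gp_l).$$
Apply (3.6) in the variable $p_i$, and then integrate over the other $n-1$ variables. For fixed $g$, each contributes a factor of at most $b_j$, because $\int_Qf_k(gy)^2dy\le2^{\kappa k}a_k(g)\le b_j$ for $k\le j$. By (3.1) and (3.4),
$$\|T_i\|_2^2\le C2^{-j}2^{\kappa j}b_j^{\,n-1}\le C2^{-(1-\theta)j}.\qquad∎$$

By (c), $\Lambda_j$ converges in $L^2(Q^n)$ to some $\Lambda\ge0$. By (a), $\Lambda=0$ almost everywhere on the Borel set $M_n(K)\cap Q^n$.

**Proposition 9.** *We have $|M_n(K)\cap Q^n|<1$. Moreover, with $c_0=2^{-d-2}\log2$,*
$$|M_n(K)\cap Q^n|\le C_\gamma\,n^2\exp(-c_0\gamma/\theta).\tag{3.7}$$

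*Proof.* Since $\mu(\partial Q)=0$, there is a point $x\in K\cap(0,1)^d$. With positive probability, $x$ lies in the interior of $gQ$. In that case $gQ$ contains a dyadic cube $I$ with $\mu(I)>0$, and $a_j(g)\ge\mu(I)$ for all large $j$. Fatou's lemma gives $\int\Lambda=\lim\mathbb E\,a_j^n>0$, which proves the first claim.

For the second, Lemma 8(b) and (c) give
$$|M_n(K)\cap Q^n|\le4\|\Lambda-\Lambda_{m_0}\|_2^2\le C_\gamma n^22^{-\gamma(m_0+1)},$$
and $m_0+1>2^{-d-2}/\theta$. ∎

## 4. The variance of the count

The bound (3.7) is useless when $\theta$ is fixed and $n$ is large. The next proposition handles that case.

**Proposition 10.** $\ |M_n(K)\cap Q^n|\le C_\gamma\,n^{-\gamma/4}$.

*Proof.* We may assume that $n$ is large in terms of $d$. Let $h$ be an independent copy of $g$, and put
$$G_j(g,h)=\int_Qf_j(gy)f_j(hy)\,dy,\qquad A_j=\int_{Q^n}\Lambda_j=\mathbb E\,a_j^n,\qquad S_j=\int_{Q^n}\Lambda_j^2=\mathbb E\,G_j^n.$$
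Then $0\le G_j\le b_j$, and
$$G_j=a_j(g)+a_j(h)-1+\int_Qu_j(gy)u_j(hy)\,dy.\tag{4.1}$$
Let $A=\int\Lambda=\lim A_j$ and $m=\lceil\log_2n\rceil$.

**Step 1: the mean.** By Lemma 6, $a_j\le1+C/n$ and $\mathbb E\,a_j\ge1-C/n$. With Jensen's inequality, this gives $C^{-1}\le A_j\le C$. Also
$$|A_j-A_{j-1}|\le Cn\,\mathbb E|a_j-a_{j-1}|\le Cj2^{-j}.$$
Hence
$$C^{-1}\le A\le C,\qquad|A^2-A_m^2|\le Cm/n.\tag{4.2}$$

**Step 2: the first $m$ scales.** By (4.1),
$$G_m-a_m(g)a_m(h)=\int_Qu_m(gy)u_m(hy)\,dy-\int_Qu_m(gy)\,dy\int_Qu_m(hy)\,dy.$$
By independence, (3.3) and (3.2), the expected absolute value of this is at most $C\|u_m\|_1^2\le C\kappa^2m^2$.

Both $G_m$ and $a_m(g)a_m(h)$ lie in $[0,b_m]$, and $b_m^{\,n-1}\le C2^{\theta m}\le Cn^{1-\gamma}$. Since $\kappa<1/n$,
$$S_m\le A_m^2+Cn\,b_m^{\,n-1}\kappa^2m^2\le A_m^2+Cm^2n^{-\gamma}.\tag{4.3}$$

**Step 3: the remaining scales.** By (4.1), $G_j-G_{j-1}$ equals
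$$(a_j-a_{j-1})(g)+(a_j-a_{j-1})(h)+\int_Q\Delta_j(gy)u_j(hy)\,dy+\int_Qu_{j-1}(gy)\Delta_j(hy)\,dy.$$
Lemma 6 controls the first two terms. For the third, fix $h$ and apply (3.5) with $w(y)=u_j(hy)$, noting that $\|w\|_{L^2(Q)}^2\le4^d\|u_j\|_2^2$. The fourth is treated in the same way with $g$ fixed. By (3.1),
$$\mathbb E(G_j-G_{j-1})^2\le C\kappa^2j^2\,2^{-j+2\kappa j}.\tag{4.4}$$

For $x\ge0$, $0\le y\le b$ and $0<\eta\le1$, we have
$$y^n\le e^{n\eta}x^n+4\eta^{-2}b^{\,n-2}(y-x)^2.$$
Indeed, either $y\le(1+\eta)x$, or else $y-x\ge\eta y/2$.

Let $0<\tau\le1$, and apply this with $x=G_{j-1}$, $y=G_j$, $b=b_j$ and $\eta=\tau/(nj^2)$. The factor $n^2$ in $\eta^{-2}$ is cancelled by the factor $\kappa^2$ in (4.4). Using (3.4), we obtain
$$S_j\le e^{\tau/j^2}S_{j-1}+C\tau^{-2}j^6\,2^{-(1-\theta)j}.$$
Iterate over $j>m$, using $\sum j^{-2}<2$ and $1-\theta\ge\gamma$. This gives
$$\int\Lambda^2\le e^{2\tau}\big(S_m+C_\gamma\tau^{-2}m^6n^{-\gamma}\big).\tag{4.5}$$

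**Step 4: conclusion.** Combine (4.2), (4.3) and (4.5), and take $\tau=n^{-\gamma/4}$. Then
$$\int(\Lambda-A)^2\le C_\gamma\big(\tau+m/n+\tau^{-2}m^6n^{-\gamma}\big)\le C_\gamma n^{-\gamma/4}.$$
The left side is at least $A^2\,|M_n(K)\cap Q^n|$, and $A\ge C^{-1}$. ∎

## 5. Proof of Theorem 1

**Parts (i) and (ii).** Take the geometric mean of (3.7) and Proposition 10, with weights $\gamma/32$ and $1-\gamma/32$. For every $\kappa$-flat measure with $n\kappa\le1-\gamma$, this gives
$$|M_n(K)\cap Q^n|\le C_\gamma\,n^{-\gamma/16}\exp\Big(-\frac{c_0\gamma^2}{32\,n\kappa}\Big).\tag{5.1}$$

Now let $F$, $\kappa$ and $M$ be as in the theorem, and take $\kappa'\in(\kappa,1/n)$. Lemma 5 gives a $\kappa'$-flat measure whose support $K$ satisfies $M\subset M_n(K)$. Part (i) follows from Proposition 9. For part (ii), apply (5.1) to this measure with $\gamma=(1-\theta_0)/2$, and let $\kappa'\downarrow\kappa$.

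**Part (iii).** Put $s=1-\kappa$, so that $(n-1)s<n-2$. Take a large integer $q$, put $\lambda=q^{-1/s}$, and let
$$E=\Big\{\sum_{i\ge0}e_i\lambda^i:\ e_i\in\{0,\dots,q-1\}\Big\},\qquad F=E\times[0,1]^{d-1}.$$
For large $q$ we have $(q-1)\sum_{i\ge1}\lambda^i\le\frac12$. Then $E$ is a strongly separated self-similar set of dimension $s$, and $F$ is Ahlfors regular of dimension $d-\kappa$.

Consider
$$Z=\{(x_2-x_1,\dots,x_n-x_1):x_1,\dots,x_n\in E\}\subset\mathbb R^{n-1}.$$
This is the set of all sums $\sum_{i\ge0}z_i\lambda^i$ with digits $z_i$ in a fixed set of at most $(2q)^{n-1}$ integer vectors. So for large $q$,
$$\dim_{\rm H}Z\le(n-1)s\,\frac{\log 2q}{\log q}<n-2.$$

Let $Z'=\{z\in Z:\|z\|_\infty\ge\frac12\}$ and $\mathcal C=\{rz:r\ge0,\ z\in Z'\}$. Factoring out the power of $\lambda$ at the first non-zero digit shows that $Z\subset\mathcal C$. The cone $\mathcal C$ is closed, because $Z'$ is compact and omits $0$. It is Lebesgue null, because $\dim_{\rm H}\mathcal C\le\dim_{\rm H}Z+1<n-1$.

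Suppose that $F$ asymptotically contains $p$, and let $x_i$ be the first coordinate of $p_i$. Then $(x_2-x_1,\dots,x_n-x_1)$ is a limit of positive multiples of elements of $Z$, so it lies in $\mathcal C$. Such patterns $p$ form a null set. ∎

The Corollary follows from (ii) and (iii), since $\theta>1$ implies $\theta/n>1/(n-1)$ for large $n$.

**Remark.** For fixed $n\ge3$, the decay in (ii) has the right shape up to the power of $\kappa$. By [FShY, Theorem 1.1(a)] and Behrend's bound [Be], for small $\kappa$ there is a compact $E\subset\mathbb R$ of dimension at least $1-\kappa$ with no $\varepsilon$-accurate three-term progression, where $\varepsilon=\exp(-C\kappa^{-2})$. Then $M_n^*(E\times[0,1]^{d-1})$ contains every pattern whose first coordinates satisfy $x_3-x_1\ge\frac12$ and $|x_2-(x_1+x_3)/2|<\varepsilon/4$. These patterns have measure at least $\varepsilon/16$ in $Q^n$.

## 6. Proof of Theorem 2

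Fix $n$ and $\sigma\in(0,1)$. In this section constants may depend on $d$ and $n$, but not on $\kappa$. Take $\kappa>0$ so small that $\theta=n\kappa$ satisfies
$$1-\theta-\sigma(1+\theta)\ge(1-\sigma)/2.$$
Take a $\kappa$-flat measure from Lemma 5(a), and use the notation of Section 3. By Lemma 8(a) and (b), and because $\sum1/(4j^2)<1/2$,
$$M_n(F)\cap Q^n\subset\bigcup_{j>m_0}E_j,\qquad E_j=\Big\{p\in Q^n:|\Lambda_j(p)-\Lambda_{j-1}(p)|\ge\frac1{4j^2}\Big\}.$$

Suppose $p,p'\in Q^n$ and $\|p-p'\|_\infty\le r$. The probability that $gp_i$ and $gp_i'$ lie in different cubes of generation $j$, for some $i$, is at most $C2^jr$. The products defining $\Lambda_j$ and $\Lambda_{j-1}$ are at most $2^{\theta j}$. So $\Lambda_j-\Lambda_{j-1}$ is Lipschitz with constant $C2^{(1+\theta)j}$.

Put $r_j=cj^{-2}2^{-(1+\theta)j}$ with $c$ small. Then $|\Lambda_j-\Lambda_{j-1}|\ge1/(8j^2)$ on the $r_j$-neighbourhood of $E_j$ in $Q^n$. By Lemma 8(c), this neighbourhood has measure at most $Cj^42^{-(1-\theta)j}$. Taking a maximal $2r_j$-separated subset, we can cover $E_j$ by at most $Cj^42^{-(1-\theta)j}r_j^{-nd}$ balls of radius $2r_j$. The Hausdorff content therefore satisfies
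$$\mathcal H_\infty^{nd-\sigma}\big(M_n(F)\cap Q^n\big)\le C\sum_{j>m_0}j^42^{-(1-\theta)j}r_j^{-\sigma}\le C\sum_{j>m_0}j^62^{-(1-\sigma)j/2}.$$

The left side does not depend on $\kappa$, and $m_0\to\infty$ as $\kappa\to0$. So the left side is zero. The set $M_n(F)$ is invariant under applying one homothety to all $n$ points, so it is a countable union of similar copies of $M_n(F)\cap Q^n$. Letting $\sigma\uparrow1$ gives $\dim_{\rm H}M_n(F)\le nd-1$.

For optimality, let $E\subset\mathbb R$ be a compact set of dimension $1$ with no three-term progression [Ke]. Then $E\times[0,1]^{d-1}$ misses every pattern in which the first coordinates of $p_1,p_2,p_3$ form a non-constant progression. These patterns form a set of dimension $nd-1$. ∎

The statement about ratios after Theorem 2 is the case $d=1$, $n=3$. If $R$ is the set of omitted ratios, then $M_3(F)$ contains a diffeomorphic image of $\{(x,y):x\ne y\}\times R$. Hence $2+\dim_{\rm H}R\le2$.

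## 7. Proof of Theorem 3

Fix $\alpha\in(0,1)$ and put $L(x,y,z)=(1-\alpha)x+\alpha z-y$. Note that $|L|\le R$ on $[0,R]^3$.

We use Behrend's sphere argument [Be] with digits in $\mathbb Z[\alpha]$. Digit sets of this kind appear in the work of Konyagin and Łaba [KL] on sums of transcendental dilates.

**Lemma 11.** *For every $\eta>0$ there are arbitrarily large $N$ and sets $X\subset\{0,\dots,N-1\}$ with $\#X\ge N^{1-\eta}$ and the following property. If $x,y,z$ lie in one cyclic shift of $X$ modulo $N$ and are not all equal, then $|L(x,y,z)|\ge2$.*

*Proof.* For positive integers $J$ and $H\ge2$, put
$$B=\Big\{\sum_{i=0}^{J-1}e_i\alpha^i:\ e_i\in\{0,\dots,H-1\}\Big\},\qquad Y=L(B\times B\times B).$$
If $\alpha$ is transcendental, then $\#B=H^J$ and $\#Y\le(4H)^{J+1}$. If $\alpha$ is algebraic, take $J$ to be its degree; then $\#B=H^J$ and $\#Y\le C_\alpha H^J$. In both cases we can fix $J$ and $H$ so that $\log\#B/\log\#Y>1-\eta$.

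Let $D$ be large. The Euclidean norm takes at most $(D+1)^{\#B}$ values on $B^D$. So some sphere centred at $0$ meets $B^D$ in a set $S$ with
$$\#S\ge(\#B)^D(D+1)^{-\#B}.$$
Apply $L$ coordinatewise. By strict convexity, if $u,v,w\in S$ are not all equal, then $L(u,v,w)\in Y^D\setminus\{0\}$.

Let $y_0$ be the least absolute value of a non-zero element of $Y$, and put $r=\frac14y_0(\#Y)^{-D}$. For $\omega$ uniform in $[0,1]^D$ and $e\in Y^D\setminus\{0\}$, the probability that $|\omega\cdot e|<r$ is at most $2r/y_0$. So some $\omega$ satisfies $|\omega\cdot e|\ge r$ for all such $e$.

Put $\psi(v)=\lfloor3\,\omega\cdot v/r\rfloor$. Whenever $u,v,w\in S$ are not all equal,
$$|L(\psi(u),\psi(v),\psi(w))|\ge3-1=2.$$
Taking $w=u$ shows that $\psi$ is injective on $S$. Let $X=\psi(S)$, so that $X\subset[0,R]$ with $R=3D(\max B)/r$. Set
$$N=\big\lceil(R+2)/\min(\alpha,1-\alpha)\big\rceil.$$
As $D\to\infty$, we have $\log\#X/\log N\to\log\#B/\log\#Y>1-\eta$.

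A cyclic shift translates a triple and then subtracts $N$ from some of its entries. If it subtracts $N$ from none or all of them, $L$ is unchanged. Otherwise $L$ changes by at least $N\min(\alpha,1-\alpha)\ge R+2$ in absolute value. Since $|L|\le R$ on $X^3$, we again get $|L|\ge2$. ∎

Given a sequence of pairs $(N_i,X_i)$ from the lemma, construct a Cantor set $E\subset[0,1]$ as follows. At step $i$, divide each current interval into $N_i$ equal closed intervals, and keep those indexed by some cyclic shift of $X_i$. The kept intervals are disjoint, because $L(x,y,x)=x-y$.

Let $x,y,z\in E$ be not all equal. Let $I$ be the last construction interval containing all three, and suppose it is divided at step $i$. The lemma gives
$$|L(x,y,z)|\ge(2-1)\,|I|/N_i>0.\tag{7.1}$$

**Part (i).** Use the same pair $(N,X)$ at every step, with no shifts. Then $\dim_{\rm H}E=\log\#X/\log N\ge1-\eta$. By (7.1), $|L(x,y,z)|\ge|z-x|/N$ on $E^3$. So $E$ does not asymptotically contain $(0,\alpha,1)$.

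Given $p$, choose a linear functional $\phi$ taking distinct values at three of its points. In increasing order, these values are a homothetic copy of $(0,\alpha,1)$ for some $\alpha\in(0,1)$. Take the corresponding $E$, and intersect $\phi^{-1}(E)$ with a large closed ball. The resulting set has dimension at least $d-\eta$ and does not asymptotically contain $p$.

**Part (ii).** We use the following theorem of Shmerkin [Sh, Theorem 2.1]. Consider a random Cantor construction in which, at step $i$, exactly $L_i$ of the $N_i$ subintervals of each interval are kept. Suppose that the choices for different intervals are independent, that each subinterval is kept with probability $L_i/N_i$, and that $\log N_{i+1}/\log(N_1\cdots N_i)\to0$. Then almost surely the limit set has Fourier dimension at least
$$\liminf_{i\to\infty}\frac{\log(L_1\cdots L_i)}{\log(N_1\cdots N_i)}.$$

Take pairs from Lemma 11 with $\eta\to0$. Repeat each pair often enough that the growth condition holds, and choose all the cyclic shifts independently and uniformly. Then $E$ almost surely has Fourier dimension $1$. By (7.1), it does not contain $(0,\alpha,1)$. ∎

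## 8. Proof of Theorem 4

Suppose that no such $t$ and $\delta$ exist. Put $\rho=1+\ell/\varepsilon$, and define $\beta$ by $\rho^{-\beta}=1-1/n$. Let $E=F\cap B(x,R)$ with $x\in F$, and let $E_r$ denote the open $r$-neighbourhood of $E$.

Fix $r>0$ and put $\delta=r/\varepsilon$. For every $t$, at most $n-1$ points of $t+\delta P$ lie in $E_r$. If at least one does, then connectedness gives an edge with exactly one endpoint in $E_r$. Its other endpoint lies in $E_{\rho r}\setminus E_r$. So for every $t$,
$$\sum_{p\in P}1_{E_r}(t+\delta p)\le(n-1)\sum_{p\in P}1_{E_{\rho r}\setminus E_r}(t+\delta p).$$
Integrating in $t$ gives $|E_r|\le(n-1)(|E_{\rho r}|-|E_r|)$, that is, $|E_r|\le\rho^{-\beta}|E_{\rho r}|$.

For $r<R$, iteration yields $|E_r|\le C(r/R)^\beta R^d$, with $C$ independent of $x$, $r$ and $R$. Hence every $2r$-separated subset of $E$ has at most $C(R/r)^{d-\beta}$ points. So $\dim_{\rm A}F\le d-\beta$, contrary to the hypothesis. ∎

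## References

[Be] F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, *Proc. Nat. Acad. Sci. USA* 32 (1946).

[CIMP] N. Chatzikonstantinou, A. Iosevich, S. Mkrtchyan and J. Pakianathan, Rigidity, graphs and Hausdorff dimension, arXiv:1708.05919.

[Fa] K. J. Falconer, Hausdorff dimension and the exceptional set of projections, *Mathematika* 29 (1982).

[FSaY] J. M. Fraser, K. Saito and H. Yu, Dimensions of sets which uniformly avoid arithmetic progressions, *IMRN* (2019); arXiv:1705.03335.

[FShY] J. M. Fraser, P. Shmerkin and A. Yavicoli, Improved bounds on the dimensions of sets that avoid approximate arithmetic progressions, *J. Fourier Anal. Appl.* 27 (2021); arXiv:1910.10074.

[FY] J. M. Fraser and H. Yu, Arithmetic patches, weak tangents, and dimension, *Bull. London Math. Soc.* 50 (2018); arXiv:1611.06960.

[Fu] H. Furstenberg, Ergodic fractal measures and dimension conservation, *Ergodic Theory Dynam. Systems* 28 (2008).

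[Ke] T. Keleti, Construction of one-dimensional subsets of the reals not containing similar copies of given patterns, *Anal. PDE* 1 (2008).

[KL] S. Konyagin and I. Łaba, Distance sets of well-distributed planar sets for polygonal norms, *Israel J. Math.* 152 (2006).

[KOS] B. Kuca, T. Orponen and T. Sahlsten, On a continuous Sárközy-type problem, *IMRN* (2023).

[LP] Y. Liang and M. Pramanik, Fourier dimension and avoidance of linear patterns, arXiv:2006.10941.

[PS] Y. Peres and W. Schlag, Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions, *Duke Math. J.* 102 (2000).

[Sa] K. Saito, New bounds for dimensions of a set uniformly avoiding multi-dimensional arithmetic progressions, arXiv:1910.13071.

[Sh] P. Shmerkin, Salem sets with no arithmetic progressions, *IMRN* (2017); arXiv:1510.07596.

[SS] P. Shmerkin and V. Suomala, Patterns in random fractals, *Amer. J. Math.* 142 (2020).

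[Ya] A. Yavicoli, Patterns in thick compact sets, *Israel J. Math.* 244 (2021).
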